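\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The L\'evy transformation with jumps]{Exactness of the L\'evy transformation for processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
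In this paper, we study the iterates of the L\'evy transformation
$X\mapsto\int\sgn(X_{-})\,dX$ when $X$ is a symmetric L\'evy process
with lower scaling index greater than one. We prove that the only
information common to all the iterates is the quadratic variation of
$X$. This covers the symmetric stable processes of index
$\alpha\in(1,2]$ and all symmetric L\'evy processes with a Gaussian
part, and the sign function may be replaced by any step function with
values $\pm1$ which changes sign at the origin. In particular, we obtain
an independent proof of Ling's recent solution of Yor's ergodicity
problem. We also extend to time changes of these processes the
characterization of Ocone martingales conjectured by Dubins, \'Emery and
Yor.
\end{abstract}
\maketitle

\section{Introduction}
The basic example of a submartingale of class $(\Sigma)$, in the sense
of \cite{nik}, is the reflected Brownian Motion:
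\begin{equation}\label{tanaka}
|B_t|=\int_0^t\sgn(B_u)\,dB_u+L_t .
\end{equation}
Its martingale part is again a Brownian Motion, called the L\'evy
transform of $B$, so that the decomposition can be repeated
indefinitely. Yor asked whether this transformation of the Wiener space
is ergodic (see \cite{ry}, chapter VI). Dubins and Smorodinsky \cite{ds}
proved that a version for the simple random walk is Bernoulli. Dubins,
\'Emery and Yor \cite{dey} showed that ergodicity is equivalent to a
characterization of the continuous martingales of Ocone \cite{ocone}.
Malric proved that the zeros of the iterates are dense, and then that the
orbits are dense (\cite{mal03,mal12}; see also \cite{bl}). Prokaj
\cite{pro13,pro14} gave sufficient conditions for mixing and for
exactness, in terms of the small values of the iterates at a fixed time.
Very recently, Ling \cite{ling} verified one of these conditions, and
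thus proved that the Brownian L\'evy transformation is exact.\bigskip

Ling's proof makes essential use of the continuity of paths. It rests on
Malric's theorem and on an exact identity of excursion theory, which
comes from Skorokhod's lemma: $-L$ is the running infimum of the
martingale in \eqref{tanaka}. A process which jumps over zero obeys no
such lemma. Yet the L\'evy transformation preserves the law of every
symmetric L\'evy process, and Yor's question makes sense for all of
them, provided one allows for an obvious invariant: the times and
absolute sizes of the jumps, that is, the bracket $[X]$. Our purpose, in
the spirit of the program of \cite{nik}, is to answer this question by
martingale arguments which tolerate jumps. To our knowledge, no case
with infinitely many jumps in finite time was known.\bigskip

We shall work with the following processes and transformations:
\begin{defn}\label{defadm}
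A symmetric L\'evy process $X$, with $X_0=0$ and
$\EE[e^{i\xi X_t}]=e^{-t\psi(\xi)}$, is \emph{admissible} if there exist
$\alpha\in(1,2]$ and $c_0>0$ such that
\begin{equation}\label{H}
\psi(\lambda\xi)\geq c_0\lambda^{\alpha}\psi(\xi)>0
\qquad\text{for all }\lambda\geq1,\ \xi\geq1 .
\end{equation}
Let $h:\RR\to\{-1,1\}$ be right continuous, with a finite set $Z$ of
discontinuities. The \emph{L\'evy transformation associated with $h$}
and its iterates are
$$(TX)_t\equiv\int_0^th(X_{u-})\,dX_u,\qquad X^n\equiv T^nX .$$
\end{defn}
Our main result (Theorem \ref{main}) states that if $X$ is admissible
and $0\in Z$, then, up to null sets,
\begin{equation}\label{tail}
\bigcap_{n\geq0}\sigma(X^n)=\sigma([X]).
\end{equation}
For Brownian Motion and $h=\sgn$, this is Ling's theorem. We use neither
that theorem nor those of Malric.

In Section 2, we collect some facts about admissible processes and give
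examples.

\noindent In Section 3, we introduce our main tool. We exchange short
pieces of the path in a way which displaces $X^n_t$ but none of
$X^0_t,\dots,X^{n-1}_t$. This shows that, given its predecessors,
$X^n_t$ has a nearly uniform law on intervals much longer than $1/n$.

\noindent In Section 4, we count the iterates which are close to $Z$,
and obtain a lower bound which is valid at all times simultaneously.

\noindent Finally, in Section 5, we prove \eqref{tail} and apply it to
Ocone's property. One step there, the reflection of the path when the
first iterate to come near $Z$ hits $Z$, is borrowed from Prokaj
\cite{pro13,pro14}. The position of that first iterate is also the
central object of \cite{ling}.

\section{First properties and some examples}
Let $X$ be admissible and let $(\cF_t)$ be its augmented natural
filtration. We write $v\geq0$ for the variance of its Gaussian part
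$X^c$ at time $1$, and $\|x\|\equiv\operatorname{dist}(x,Z)$. Unless
otherwise stated, we assume that $0\in Z$.

By symmetry, integrating a predictable process with values $\pm1$ does
not change the semimartingale characteristics of $X$. Hence every $X^n$
is an $(\cF_t)$ L\'evy process with the law of $X$, the sequence $(X^n)$
is stationary, $[X^n]=[X]$, and
$$X^n_t=\int_0^tH_n(u)\,dX_u,\qquad H_n(u)\equiv\prod_{m<n}h(X^m_{u-}).$$
This system is \emph{triangular}: on any time interval, the increments
of $X^0,\dots,X^n$ are determined by the increments of $X$ and by the
values of $X^0,\dots,X^{n-1}$ at the left endpoint.

After a linear change of time and a decrease of $c_0$, the pair $(X,h)$
belongs to the class $\cC$ defined by the following conditions:
$\psi(1)=1$, \eqref{H} holds, and $Z$ contains $0$ and has at most
$1/c_0$ points, at mutual distances at least $c_0$. \emph{The positive
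constants $c,C$ may change from line to line, but they are uniform over
$\cC$.} Since $\sqrt\psi$ is subadditive, \eqref{H} gives
$\psi(\xi)\leq C(1+\xi^2)$. Thus the time scale
$$\tau(r)\equiv1/\psi(1/r),\qquad 0<r\leq1,$$
satisfies $cr^2\leq\tau(r)\leq Cr^\alpha$. For each $s\in(0,1]$ we can
choose $\ell\in[cs,1]$ with $\tau(\ell)=s$. The pair formed by
$(\ell^{-1}X_{st})_{t\geq0}$ and $h(\ell\,\cdot)$ is again in $\cC$, and
this operation commutes with $T$. We call it \emph{zooming to time $s$},
or \emph{to scale $\ell$}.

\begin{lem}\label{basic}
\begin{enumerate}
\item $X_t$ has a density $p_t\leq C(1+t^{-1/\alpha})$. There is a
constant $c_1\in(0,1)$ such that $p_t(x)\geq c$ for $1\leq t\leq2$ and
$|x|\leq c_1$.
\item $\PP(\sup_{u\leq t}|X_u|>x)\leq Ct/x^2$ for $0<x\leq1$.
\item The hitting time of a point $x$ tends to $0$ in probability as
$x\to0$, uniformly over $\cC$. The first zero $d_s$ after time $s$
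satisfies
$$\EE[1-e^{-d_s}]\leq C\int_0^sp_t(0)\,dt.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows by Fourier inversion from the bounds on $\psi$; for the
lower bound, note that $p_2(0)\geq c$ and that $|p_t'|\leq C$ for
$t\geq1$. If $\Pi$ is the L\'evy measure, then
$v+\int(1\wedge z^2)\Pi(dz)\leq C\int_0^1\psi\leq C$, and Doob's
inequality gives (2). Finally, the resolvent density
$$U(x)=\int_0^\infty e^{-t}p_t(x)\,dt
=\frac1{2\pi}\int\frac{\cos(\xi x)}{1+\psi(\xi)}\,d\xi$$
is bounded and equicontinuous over $\cC$, and $U(0)\geq c$. In this
situation, the hitting time of $x$ has Laplace transform $U(x)/U(0)$ at
$1$ (\cite{bertoin}, section II.5). Consequently
$\EE[e^{-d_s}]=U(0)^{-1}\int_s^\infty e^{-t}p_t(0)\,dt$, and (3)
follows.
\end{proof}

Given $[X]$, the signs of the jumps are independent fair signs,
independent of $X^c$. The conditional law $\mu_{s,t}$ of $X_t-X_s$ thus
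has Fourier transform
$$\widehat\mu_{s,t}(\xi)=e^{-v\xi^2(t-s)/2}\prod_{s<u\leq t}\cos(\xi\Delta X_u).$$

\begin{lem}\label{positive}
Almost surely, for all $s<t$, the measure $\mu_{s,t}$ has a continuous
and strictly positive density.
\end{lem}
\begin{proof}
Let first $s<t$ be rational. Since
$\EE|\widehat\mu_{s,t}(\xi)|^2=e^{-(t-s)\psi(2\xi)/2}$, the function
$\widehat\mu_{s,t}$ is a.s.\ integrable, so there is a bounded
continuous density. Moreover $\mu_{s,t}$ has full support. This is clear
if $v>0$. Otherwise \eqref{H} forces $\sum|\Delta X_u|=\infty$, while
$\sum|\Delta X_u|^2<\infty$; so any real number is approximated by a
signed sum of the largest jumps, with a remainder of arbitrarily small
variance. In general, $\mu_{s,t}$ has two convolution factors of this
kind, and the convolution of a bounded continuous density with a law of
full support is continuous and strictly positive.
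\end{proof}

For a deterministic step function $\xi(\cdot)$, we set
$E^n_t\equiv\exp(i\int_0^t\xi\,dX^n)$ and
\begin{align*}
O_t&\equiv\int_0^t\xi\,dX^c+\sum_{u\leq t}\sin(\xi(u)\Delta X_u),\\
V_t&\equiv\sum_{u\leq t}\bigl(\cos(\xi(u)\Delta X_u)-1\bigr)-\frac v2\int_0^t\xi(u)^2du,
\end{align*}
where the first sum converges in $L^2$. The process $O$ is a martingale,
$V$ is a functional of $[X]$, and It\^o's formula reads
\begin{equation}\label{ito}
dE^n_t=E^n_{t-}\bigl(iH_n(t)\,dO_t+dV_t\bigr).
\end{equation}
Let $\cE_{s,t}$ be the stochastic exponential of $V$ started at time
$s$; it equals $\widehat\mu_{s,t}(\xi)$ when $\xi$ is constant. On each
interval where $\xi$ is constant, $O$ and $V$ are L\'evy processes with
bounded jumps. Hence, if $m$ is a bounded solution of
$dm=iw\,dO+m_-\,dV$, Gronwall's lemma gives, for every stopping time
$\sigma$ with values in $[s,t_1]$,
\begin{equation}\label{gronwall}
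\EE\,|m_\sigma-m_s\cE_{s,\sigma}|^2\leq C_{\xi,t_1}\,\EE\int_s^\sigma|w_t|^2dt .
\end{equation}\bigskip

Let us now illustrate Definition \ref{defadm}.
\begin{enumerate}
\item If $v>0$, then $\psi(\xi)\sim v\xi^2/2$ at infinity, and $X$ is
admissible whatever its symmetric L\'evy measure.
\item If $\psi$ is regularly varying at infinity with index greater than
$1$, then $X$ is admissible. This includes the symmetric stable
processes of index in $(1,2]$, which are exactly those having a local
time at $0$, and their tempered, truncated and relativistic versions.
\item A sum of two independent admissible processes is admissible.
\item Some assumption is needed for \eqref{tail}. A compound Poisson
process can be recovered from its transform, one jump after another.
\end{enumerate}

\section{Some estimates for the small values of the iterates}
We fix once and for all exponents
$$\theta\equiv\frac{3-\alpha}2<\gamma<a<b<1 .$$
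Let $r>0$ be small, and let $\kappa,\kappa'\in(0,1)$ be two constants,
to be chosen in the proof of Lemma \ref{production}. The \emph{cells}
are the intervals $[j\kappa\tau(r),(j+1)\kappa\tau(r)]$, $j\geq0$. To
\emph{swap} a cell is to exchange the increments of the path on its two
halves, keeping all the other increments. A swap preserves the law of
$X$.

A cell is \emph{calm} for a path if, on each half, the path stays within
$r/2$ of its value at the beginning of that half. A cell with left
endpoint $t$ is:
\begin{itemize}
\item \emph{active} for a path $Y$ if it is calm for $Y$, if
$|Y_t|\leq r$, and if swapping it changes the increment of $TY$ over the
cell by an amount whose modulus lies in $[\kappa'r,r/\kappa']$;
\item \emph{$n$-free} if it is calm for $X$ and $\|X^m_t\|>r$ for all
$m\leq n-2$.
\end{itemize}
Both properties are unchanged when the cell is swapped.

\begin{defn}
Given $r$ and a time window $[s,s']$, we say that the index $n\geq1$ is
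\emph{smooth} if the window contains at least $r^{2\gamma-2}$ cells
which are $n$-free and active for $X^{n-1}$. We denote this event by
$S_n$.
\end{defn}

On an $n$-free cell, each of $X^0,\dots,X^{n-1}$ has the increments of
$X$ up to a constant sign, before and after the swap. By triangularity,
the swap changes none of these processes outside the cell, and it adds a
constant to $X^n$ after the cell. In particular, it does not change the
set of $n$-free cells. The maps ``swap the cell $I$ if it is $n$-free'',
for $I\subset[s,s']$, are therefore commuting involutions, and they
preserve the conditional law of $X$ given $\cF_s$. (They are finite in
number, so the null sets on which stochastic integrals are undefined
play no role.)

Let $\cG_n$ be generated by $\cF_s$ and by the functionals of $X$ which
are invariant under these involutions. Since an $(n+1)$-free cell is
$n$-free, $(\cG_n)_{n\geq1}$ is a filtration. We have
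$S_n\in\cG_n\cap\cF_{s'}$. The increments of $X$ after $s'$ are
$\cG_n$ measurable, and so is $X^m_t$ for $m<n$ and $t\geq s'$. Finally,
conditionally on $\cG_n$, the path is uniformly distributed on its
orbit. Hence, for $t\geq s'$,
\begin{equation}\label{rademacher}
X^n_t=x+\sum_{I}\varepsilon_Id_I ,
\end{equation}
where the sum is over the $n$-free cells of the window, $x$ and the
$d_I\geq0$ are $\cG_n$ measurable, and the $\varepsilon_I$ are
conditionally independent fair signs.

\begin{lem}\label{flat}
Let $t\geq s'$. On $S_n$, we have for $\delta\geq r$:
\begin{equation}\label{conc}
\PP(\|X^n_t\|\leq\delta\mid\cG_n)\leq C\delta r^{-\gamma},
\end{equation}
and for $r^{(1+b)/2}\leq\delta'\leq\delta\leq2r^a$:
\begin{equation}\label{unif}
\PP(\|X^n_t\|\leq\delta'\mid\cG_n)
=(1+O(r^c))\,\frac{\delta'}{\delta}\,\PP(\|X^n_t\|\leq\delta\mid\cG_n)+O(e^{-r^{-c}}).
\end{equation}
\end{lem}
\begin{proof}
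In \eqref{rademacher}, keep $\lceil r^{2\gamma-2}\rceil$ active cells
and condition on the other signs. We are left with a sum $W$ of
independent terms $\pm d_I$ of order $r$, whose variance is of order
$r^{2\gamma}$. It suffices to prove the two estimates for
$\PP(|W-y|\leq\delta)$, uniformly in $y$. The first follows from the
Berry--Esseen theorem, whose error term is here $O(r^{1-\gamma})$.

For the second, put $\varepsilon=(a-\gamma)/2$. If
$|y|>r^{\gamma-\varepsilon}$, both probabilities are $O(e^{-r^{-c}})$ by
Hoeffding's inequality. Otherwise we use Cram\'er's change of measure,
with density proportional to $e^{\lambda W}$, where $\lambda$ is such
that $W$ has mean $y$. Then $|\lambda|\leq Cr^{-\gamma-\varepsilon}$, so
$|\lambda|r\to0$, and the new variance $\varsigma^2$ is still of order
$r^{2\gamma}$. By the Berry--Esseen theorem, the new probability of
$\{|W-y|\leq\delta\}$ is
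$$\frac{2\delta}{\sqrt{2\pi}\,\varsigma}\Bigl(1+O(\delta^2r^{-2\gamma})+O(r/\delta)\Bigr),$$
and likewise for $\delta'$. On these events the density is constant up
to a factor $1+O(|\lambda|\delta)=1+O(r^\varepsilon)$, which proves
\eqref{unif}.
\end{proof}

The next lemma goes in the opposite direction: $n+1$ is smooth as soon
as $X^n$ is rarely small together with one of its predecessors.

\begin{lem}\label{production}
Let $0<\varepsilon<\gamma-\theta$ and $r^\varepsilon\leq s<s'\leq1$. For
every $n\geq0$ and every event $A$,
\begin{multline*}
\PP(A\setminus S_{n+1})\leq C(s/s')^{1-1/\alpha}+Cr^\varepsilon\\
+Cr^{-1-\varepsilon}\sup_{t\in[s,s']}
\PP\Bigl(A,\ |X^n_t|\leq r,\ \min_{m<n}\|X^m_t\|\leq r\Bigr).
\end{multline*}
\end{lem}
\begin{proof}
We write $\tau=\tau(r)$. We first show that an interval of length
$\kappa\tau$ which begins at a time in $[\tau,2\tau]$ is active for $X$
with probability at least $c$. After zooming to scale $r$, we may take
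$r=\tau=1$ and $h=\pm\sgn$ on $[-2,2]$. For a piece of path $w$ issued
from $0$, with terminal value $y$ and total quadratic variation $q$, let
$$L(x,w)\equiv|x+y|-|x|-\int\sgn(x+w_-)\,dw .$$
This vanishes for $|x|>\sup|w|$, and the stochastic Fubini theorem gives
$\int L(x,w)\,dx=y^2-2\int w_-\,dw=q$. Let $w',w''$ be the increments of
$X$ on the two halves, and let $x$ be its value at the left endpoint. Up
to sign, the swap changes the increment of $TX$ by
$$d(x)=L(x,w')+L(x+y',w'')-L(x,w'')-L(x+y'',w'),$$
and therefore
\begin{equation}\label{moment}
\int x\,d(x)\,dx=y''q'-y'q'' .
\end{equation}
By Lemma \ref{basic}(2), we can fix $\kappa$ so that
$\PP(\sup|w'|>c_1/2)\leq1/10$. The variable $y'$ has a bounded density,
and given $q'$ it is symmetric with variance $q'$. Hence the event
$$F=\{\sup|w'|\vee\sup|w''|\leq c_1/2,\ y'\leq0,\ q'\geq c,\ y''\geq c\}$$
has probability at least $c$. On $F$, the function $d$ vanishes outside
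$[-c_1,c_1]$, and $\int|d(x)|\,dx\geq c$ by \eqref{moment}. Also
$\EE[d(x)^2;F]\leq C$, because the jumps are bounded by $1$ on $F$. It
follows that, for $\kappa'$ small enough, the part of
$[-c_1,c_1]\times F$ where $\kappa'\leq|d|\leq1/\kappa'$ has measure at
least $c$. The value of $X$ at the left endpoint is independent of
$(w',w'')$, and its density is at least $c$ on $[-c_1,c_1]$. This proves
our claim.

Now let $\zeta_0$ be the first zero of $X^n$ after $s$, and
$\zeta_{j+1}$ its first zero after $\zeta_j+3\tau$. Given
$\cF_{\zeta_j}$, the interval $[\zeta_j,\zeta_{j+1}]$ contains a cell
active for $X^n$ with probability at least $c$. By Lemma \ref{basic} and
zooming to time $s'$, $\PP(\zeta_0>s'/2)\leq C(s/s')^{1-1/\alpha}$.
Zooming to scale $r$ shows that
$\int_0^{3\tau}p_t(0)\,dt\leq C\tau/r$, so that
$\EE[1-e^{-(\zeta_{j+1}-\zeta_j)}]\leq C\tau/r$. With
$Q=\lceil r^{1+\varepsilon}s'/\tau\rceil$, we get
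$$\PP(\zeta_Q-\zeta_0>s'/2)\leq CQ\tau/(rs')\leq Cr^\varepsilon .$$
Note that $Q\geq cr^{2\theta-2+2\varepsilon}$, which is much larger than
$r^{2\gamma-2}$. Thus the window contains at least $cQ$ cells active for
$X^n$, outside an event of probability
$C(s/s')^{1-1/\alpha}+Cr^\varepsilon$.

Such a cell is $(n+1)$-free if $\min_{m<n}\|X^m_t\|>r$ at its left
endpoint $t$: indeed $H_n$ is then constant up to and including the
first time $X$ has moved by more than $r$, so the cell is calm for $X$.
There are at most $Cs'/\tau$ cells in the window. We conclude by
applying Markov's inequality, at level $cQ/2$ and on the event $A$, to
the number of active cells which are not $(n+1)$-free.
\end{proof}

Now we can state the main result of this section:

\begin{thm}\label{smooth}
Let $0<\beta<1$.
\begin{enumerate}
\item There exist $c,C$ such that, for $0<\delta\leq1$ and
$n\leq\delta^{-\beta}$,
\begin{equation}\label{isol}
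\PP\Bigl(\|X^n_1\|\leq\delta,\ \min_{m<n}\|X^m_1\|\leq\delta\Bigr)\leq C\delta^{1+c}.
\end{equation}
\item There exist $\varepsilon>0$ and $C$ such that, for
$r^\varepsilon\leq s<s'\leq1$ and $1\leq n\leq r^{-\beta}$,
\begin{equation}\label{smoothprob}
\PP(S_n^c)\leq C(s/s')^{1-1/\alpha}+Cr^\varepsilon .
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: (1) holds for some $\beta>0$.} Let $q_n(r)$ be the
supremum over $\cC$ of $\PP(S_n^c)$ for the window $[0,1/2]$. Fix
$\varepsilon>0$ with $\varepsilon<\gamma-\theta$ and
$5\varepsilon\leq1-\gamma$. Lemma \ref{production}, for the window
$[r^\varepsilon,1/2]$, gives $q_1(r)\leq Cr^c$.

For $n\geq1$, zoom to time $r^\varepsilon$, with a scale
$\ell\geq cr^\varepsilon$. Let $A$ be the event that $n$ is smooth for
the zoomed process, with parameter $r^{1+\varepsilon}$ and window
$[0,1/2]$, and let $\cG_n$ be the corresponding $\sigma$-field. For
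$t\geq r^\varepsilon$, \eqref{conc} gives, on $A$,
$$\PP(|X^n_t|\leq r\mid\cG_n)\leq C(r/\ell)\,r^{-\gamma(1+\varepsilon)}\leq Cr^{1-\gamma-2\varepsilon}.$$
The event $\{\min_{m<n}\|X^m_t\|\leq r\}$ belongs to $\cG_n$ and has
probability at most $Cnr^{1-\varepsilon}$. The last term in Lemma
\ref{production} is thus at most $Cnr^{1-\gamma-4\varepsilon}$, and
$$q_{n+1}(r)\leq q_n(r^{1+\varepsilon})+Cnr^c ,$$
with constants independent of $n$. Since
$\sum_jr^{c(1+\varepsilon)^j}\leq Cr^c$, iteration yields
$q_n(r)\leq Cnr^c$.

Take now $r=\delta$ and the window $[0,1/2]$. Using the Markov property
at time $1/2$ on $S_n^c$, and \eqref{conc} on $S_n$, we bound the left
side of \eqref{isol} by
$$C\delta q_n(\delta)+C\delta^{1-\gamma}\cdot n\delta\leq Cn\delta^{1+c}.$$
This proves (1) for $\beta=c/2$.

\emph{Step 2: if (1) holds for $\beta$, then (2) holds for every
$\beta'<\beta$.} For $t\in[r^\varepsilon,1]$, zoom to time $t$ and apply
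\eqref{isol} with $\delta=r/\ell\leq Cr^{1-\varepsilon}$. If
$\varepsilon$ is small, this is allowed for all $n\leq r^{-\beta'}$. The
last term in Lemma \ref{production}, with $A$ the sure event, is then at
most $Cr^{-1-\varepsilon+(1-\varepsilon)(1+c)}\leq Cr^\varepsilon$.

\emph{Step 3: if (1) holds for $\beta$, then it holds for $\beta+\eta$,
where}
$$\eta=\tfrac12\min\bigl(\beta(1-b),\,(b-a)(1-\beta)\bigr).$$
Given a small $\delta'$, define $r$ by $\delta'=r^b$, and put
$\delta=r^a$, $N=\lfloor\delta'^{\,-\beta-\eta}\rfloor$ and
$M=\lfloor\delta^{-\beta}\rfloor\leq N$. By stationarity the left side
of \eqref{isol} increases with $n$, so it is enough to treat $n=N$. Let
$B=\{\min_{m<N}\|X^m_1\|\leq\delta'\}$. Since $b(\beta+\eta)<\beta$,
Step 2 gives $\PP(S_N^c)\leq Cr^c$ for a window $[r^\varepsilon,1/2]$.
As $B\in\cG_N$, the Markov property and \eqref{unif} yield
\begin{equation}\label{coarsen}
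\PP(\|X^N_1\|\leq\delta',B)\leq C\delta'r^c+2\,\frac{\delta'}{\delta}\,\PP(\|X^N_1\|\leq\delta,B).
\end{equation}
For $n\geq M$, let $J_n$ be the event that $\|X^n_1\|\leq\delta$ while
$\|X^m_1\|>\delta$ for $n-M\leq m<n$. By the hypothesis,
$$\PP(\|X^N_1\|\leq\delta,B)\leq C\delta^{1+c}+\PP(J_N\cap B).$$
Two indices for which $J_n$ occurs differ by more than $M$. Hence, by
stationarity,
\begin{align*}
\PP(J_N\cap B)&\leq\sum_{j=1}^N\PP(\|X^{N-j}_1\|\leq\delta',J_N)\\
&=\sum_{j=1}^N\PP(\|X^{N}_1\|\leq\delta',J_{N+j})\leq C\delta'\frac NM .
\end{align*}
Since $\delta'N/(\delta M)\leq Cr^{(b-a)(1-\beta)-b\eta}\leq Cr^c$, the
right side of \eqref{coarsen} is at most $C\delta'r^c$, as required.

Repeating Step 3, we obtain a sequence of exponents which increases to
$1$. Together with Step 2, this proves the theorem.
\end{proof}

\section{The density of the iterates near $Z$}
We now use Theorem \ref{smooth} at a sequence of scales. Fix
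$\beta\in(b,1)$, let $\varepsilon$ be given by \eqref{smoothprob}, and
define, for large $k$,
$$r_k\equiv2^{-(b/a)^k},\qquad\delta_k\equiv r_k^b,\qquad s_k\equiv r_{k-1}^\varepsilon ,$$
so that $\delta_{k-1}=r_k^a$. \emph{Stage $k$} refers to the parameter
$r_k$ and the window $[s_{k+1},s_k]$. There is $\lambda\in(0,\beta-b)$
such that, at stage $k$,
\begin{equation}\label{stage}
\PP(S_n^c)\leq Cr_k^{2\lambda},\qquad1\leq n\leq r_k^{-\beta}.
\end{equation}
Let $N_k$ be the largest power of $2$ not exceeding $r_k^{-b-\lambda}$.

The \emph{$k$-blocks} are the sets $\{jN_k,\dots,(j+1)N_k-1\}$. In each
of them we apply the construction of Section 3, at stage $k$, to the
$(\cF_t)$ L\'evy process $X^{jN_k}$. We call $jN_k+n$ \emph{$k$-smooth}
if $n\geq1$ and $n$ is smooth for this process. We also define
$$\cP_k\equiv\{n:\ n\text{ is $j$-smooth for every }j>k\}.$$
This random set is $\cF_{s_{k+1}}$ measurable: the finer stages use the
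earlier windows, and are over when stage $k$ begins. By \eqref{stage},
for $K\geq k$, the mean proportion of indices $n<N_K$ which are not
$k$-smooth, or not in $\cP_k$, is at most $Cr_k^c$.

\begin{lem}\label{thinning}
Let $\cP$ be the set of $k$-smooth indices of a given $k$-block, or the
intersection of this block with $\cP_{k-1}$. Put $r=r_k$ and
$$\Lambda(\delta,t)\equiv(N_k\delta)^{-1}\,\#\{n\in\cP:\ \|X^n_t\|\leq\delta\}.$$
\begin{enumerate}
\item For $t\geq s_k$ and $r^b/2\leq\delta'\leq\delta\leq2r^a$, outside
an event of probability $Ce^{-r^{-c}}$,
$$|\Lambda(\delta',t)-\Lambda(\delta,t)|\leq Cr^c\bigl(\Lambda(\delta,t)+1\bigr).$$
\item Outside an event of probability $C_{t_1}r^4$, we have, for all
$t\in[s_k,t_1]$,
\begin{equation}\label{alltimes}
\Lambda(\delta_k,t)\geq(1-Cr^c)\Lambda(\delta_{k-1},t)-Cr^c .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) We number the indices from the beginning of the block. In both
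cases, $\{n\in\cP\}$ belongs to $\cG_n$ and is contained in $S_n$. Call
$n\in\cP$ a trial if $\|X^n_t\|\leq\delta$, and a success if
$\|X^n_t\|\leq\delta'$. We may ignore the indices for which the
conditional probability of a trial, given $\cG_n$, is smaller than the
square root of the additive error in \eqref{unif}; the probability that
one of them is a trial is $O(e^{-r^{-c}})$. Every other trial is a
success with conditional probability $p(1+O(r^c))$, where
$p=\delta'/\delta$, and its outcome is $\cG_{n+1}$ measurable. By
Bernstein's inequality for martingales, the number of successes among
the first $j$ trials differs from $pj$ by at most
$Cr^c(pj+N_k\delta')$, except with probability
$2\exp(-cr^{2c}N_k\delta')$. As $N_k\delta'\geq r^{-\lambda}/4$, it
remains to take $c$ small and to sum over $j\leq N_k$.

(2) Apply (1) with $\delta'=\delta_k-r$ and $\delta=\delta_{k-1}+r$.
Suppose that its conclusion holds at a time $t'$, and that
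$|X^n_{t'}-X^n_t|\leq r$ for all $n$ in the block. Then \eqref{alltimes}
holds at time $t$, with suitable constants. Let $q$ be the probability
that \eqref{alltimes} fails at some time of $[s_k,t_1]$. By the optional
section theorem, it fails at some stopping time $R$ of this interval
with probability at least $q/2$. By Lemma \ref{basic}(2), and since
$N_k\leq1/r$, with conditional probability at least $1/2$ no process of
the block moves by more than $r$ during $[R,R+r^4]$. The conclusion of
(1) then fails during all this interval. By Fubini's theorem,
$qr^4/4\leq C(t_1+1)e^{-r^{-c}}$.
\end{proof}

For $k\leq K$, we define
\begin{align*}
D_{k,K}(t)&\equiv(N_K\delta_k)^{-1}\,\#\{n<N_K:\ \|X^n_t\|\leq\delta_k\},\\
D^*_{k,K}(t)&\equiv(N_K\delta_k)^{-1}\,\#\{n<N_K:\ n\in\cP_k,\ \|X^n_t\|\leq\delta_k\},
\end{align*}
and we write $D_K\equiv D_{K,K}$.

\begin{thm}\label{density}
\begin{enumerate}
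\item As $K\to\infty$, $D_K$ converges to a process $\rho$ in
$L^1(dt\otimes\PP)$, on every compact interval of $(0,\infty)$.
\item For $k$ large and every $K>k$, outside an event of probability
$C_{t_1}r_k^2$,
\begin{equation}\label{lower}
D_K(t)\geq\tfrac12D^*_{k,K}(t)-Cr_k^c\qquad\text{for all }t\in[s_k,t_1].
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $t$ stay in a compact interval of $(0,\infty)$, on which the
constants may depend, and let $k$ be large. By the Markov property at
time $s_k$, the indices which are not $k$-smooth contribute at most
$Cr_k^c$ to the expectations of $D_{k,K}(t)$ and $D_{k-1,K}(t)$.
Applying Lemma \ref{thinning}(1) to each $k$-block, we obtain
$$\EE|D_{k,K}(t)-D_{k-1,K}(t)|\leq Cr_k^c,$$
and so $\EE|D_K(t)-D_{k,K}(t)|\leq Cr_k^c$ for all $K\geq k$. For fixed
$k$, $D_{k,K}$ is bounded, and it converges as $K\to\infty$ by the
ergodic theorem. Hence $(D_K)$ is a Cauchy sequence.

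(2) For $k<j\leq K$, apply Lemma \ref{thinning}(2) to the intersection
of each $j$-block with $\cP_{j-1}$. Since $\cP_{j-1}\subset\cP_j$, we
get, for all $t\in[s_k,t_1]$,
$$D^*_{j,K}(t)\geq(1-Cr_j^c)D^*_{j-1,K}(t)-Cr_j^c-e_j ,$$
where $\delta_{j-1}e_j$ is the proportion of exceptional $j$-blocks in
$[0,N_K)$. We have $\EE[e_j]\leq C_{t_1}r_j^3$, so
$\sum_{j>k}e_j\leq r_k$ outside an event of probability $C_{t_1}r_k^2$.
Combining these inequalities with $D_K\geq D^*_{K,K}$ gives
\eqref{lower}.
\end{proof}

\begin{rem}
Part (1) shows that $\rho(t)>0$ with positive probability, whereas we
shall need an almost sure statement. Part (2) bounds $D_K$ from below,
with no exceptional times, by a quantity which involves only the fixed
scale $\delta_k$. This will allow us to argue by continuity in time.
\end{rem}

\section{The tail $\sigma$-field and Ocone's property}
Let $(\cF^N_t)$ be the augmented natural filtration of $X^N$. For fixed
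$t>0$, the spaces $H_N(t)L^2(\cF^N_t)$ form a decreasing sequence of
closed subspaces of $L^2(\cF_t)$. We set
$$\cU_t\equiv\bigcap_{N}H_N(t)L^2(\cF^N_t).$$
The orthogonal projection of $Y\in L^2(\cF_t)$ on $\cU_t$ is
\begin{equation}\label{proj}
\lim_{N\to\infty}H_N(t)\,\EE[YH_N(t)\mid\cF^N_t].
\end{equation}
Let $\Gamma_t\in\cF_t$ be the largest event on which all the elements of
$\cU_t$ vanish. Applying \eqref{proj} to a countable total family of
exponentials $E^0_t$, we may choose
$\Gamma=\{(t,\omega):\omega\in\Gamma_t\}$ jointly measurable. We shall
show that $\Gamma$ has full measure.

\begin{lem}\label{erase}
For almost every $t$, we have $\{\rho(t)>0\}\subset\Gamma_t$ almost
surely.
\end{lem}
\begin{proof}
We work at stage $K$, in the first block, and write $\delta=\delta_K$,
$N=N_K$. By Lemma \ref{basic} and zooming to scale $\delta$, there are
constants $\kappa_1,\eta\in(0,1)$ with the following property: during a
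time $\Delta_K=\kappa_1\tau(\delta)$, the process $X$ stays within
$\delta/3$ of its starting point with probability at least $3/4$, and it
hits any given point at distance at most $\eta\delta$ with probability
at least $3/4$. Put $t'=t-\Delta_K$. By Theorem \ref{density}(1) and the
continuity of translations in $L^1$, there is a subsequence along which
$D_K(t')\to\rho(t)$ in $L^1(\PP)$ for almost every $t$. We fix such a
$t$, and $u\in\cU_t$. Since $\one_{\{u\neq0\}}u/|u|$ is also in $\cU_t$,
we may assume that $|u|\leq1$.

Let $\nu$ be the first index $n$ with $\|X^n_{t'}\|\leq\delta$, and let
$$A=\{\nu<N,\ \|X^\nu_{t'}\|\leq\eta\delta\}\in\cF_{t'} .$$
By \eqref{stage} and the Markov property, the probability that $\nu<N$
and $\nu$ is not smooth is at most $C\delta(1+Nr_K^{2\lambda})$, which
tends to $0$. The conditional expectation of $|u|^2$ given the
increments of $X$ after $s_K$ tends to $|u|^2$ in $L^1$, and it is
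$\cG_n$ measurable for every $n$. Also $\{\nu\geq n\}\in\cG_n$. We can
therefore apply \eqref{unif} on $\{\nu\geq n\}\cap S_n$ and sum over
$n$, to get
\begin{equation}\label{entrance}
\EE[|u|^2;A]\geq\frac\eta2\,\EE[|u|^2;\nu<N]-o(1).
\end{equation}

We now use Prokaj's reflection. On $A$, let $z$ be the point of $Z$
closest to $X^\nu_{t'}$, and let $\zeta$ be the first time after $t'$ at
which $X^\nu$ hits $z$; outside $A$, let $\zeta=\infty$. The reflection
$R$ of the path of $X$ after $\zeta$ preserves $\PP$. The event
$$A'=A\cap\{\zeta<t\}\cap\Bigl\{\sup_{t'\leq s\leq t}|X_s-X_{t'}|\leq\delta/3\Bigr\}$$
satisfies $\PP(A'\mid\cF_{t'})\geq\frac12\one_A$. On $A'$, both $X$ and
its reflection stay within $\delta$ of $X_{t'}$ during $[t',t]$. So, for
$m<\nu$, the sign $h(X^m)$ is constant there, and it is the same for
both paths. Hence $R$ replaces $X^\nu$ by $2z-X^\nu$ on $[\zeta,t]$.
Since $h(2z-x)=-h(x)$ for $x\neq z$ near $z$, the process $X^{\nu+1}$ is
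unchanged on $[0,t]$. So is $X^N$, while $H_N(t)$ changes sign. Thus
$u\circ R=-u$ on $A'$.

The variable $u'=\EE[u\mid\cF_{t'}]$ is invariant under $R$, and it
tends to $u$ in $L^2$ because $\cF_{t-}=\cF_t$. Consequently
$$4\,\EE[|u|^2;A']\leq\EE|u-u\circ R|^2\leq4\,\EE|u-u'|^2\longrightarrow0,$$
and also $\EE[|u|^2;A]\leq2\,\EE[|u|^2;A']+o(1)\to0$. Since
$\{\nu<N\}=\{D_K(t')>0\}$, \eqref{entrance} gives
$\EE[|u|^2;\rho(t)>0]=0$.
\end{proof}

\begin{prop}\label{full}
For almost every $t$, $\cU_t=\{0\}$.
\end{prop}
\begin{proof}
For $s\geq0$, define the stopping time
$$\sigma_s\equiv\inf\Bigl\{t>s:\ \int_s^t\one_{\Gamma_u^c}\,du>0\Bigr\}.$$
We have to prove that $\sigma_0=\infty$. Let $\varphi_k$ be a smooth
function which lies between the indicators of $[-\delta_k/2,\delta_k/2]$
and $[-\delta_k,\delta_k]$, and let
$$Y_{k,K}(t)\equiv(N_K\delta_k)^{-1}\sum_{n<N_K}\one_{\{n\in\cP_k\}}\varphi_k(X^n_t)\leq D^*_{k,K}(t).$$

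\emph{Step 1: a criterion.} Let $\sigma$ be a stopping time with values
in $[s_k,t_1-1]$. Let $y>0$, and let $k$ be so large that the term
$Cr_k^c$ in \eqref{lower} is at most $y/8$. Let $G_\sigma$ be the event
that $\Gamma$ contains almost every time in some right neighborhood of
$\sigma$. We claim that, for every event $A$,
\begin{equation}\label{criterion}
\PP(A\cap G_\sigma)\geq\limsup_{K\to\infty}\PP\bigl(A,\ Y_{k,K}(\sigma)\geq y\bigr)-C_{t_1}r_k^2 .
\end{equation}
Indeed, by the strong Markov property of each $X^n$, the expectation of
$\sup_{t\in[\sigma,\sigma+\Delta]}|Y_{k,K}(t)-Y_{k,K}(\sigma)|$ tends to
$0$ with $\Delta$, uniformly in $K$. If this supremum is at most $y/2$,
if $Y_{k,K}(\sigma)\geq y$ and if \eqref{lower} holds, then
$D_K\geq y/8$ on $[\sigma,\sigma+\Delta]$. We let $K\to\infty$ along a
subsequence which realizes the upper limit and for which $D_K\to\rho$
almost everywhere. On the event that the three conditions hold
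infinitely often, $\rho\geq y/8$ almost everywhere on
$[\sigma,\sigma+\Delta]$. Lemma \ref{erase} and Fatou's lemma now give
\eqref{criterion} as $\Delta\to0$.

\emph{Step 2: $\PP(\sigma_s>s)\geq c$ for all $s\in(0,1]$.} The
definition of $\Gamma$ commutes with zooming, and our constants are
uniform over $\cC$, so we may take $s=1$. By Lemma \ref{basic}(1) and
the Markov property at time $s_k$, there is a constant $y>0$ such that
$\EE[Y_{k,K}(1)]\geq2y$ for $k$ large and $K>k$. As
$Y_{k,K}\leq1/\delta_k$, we have $\PP(Y_{k,K}(1)\geq y)\geq y\delta_k$.
By \eqref{criterion}, $\PP(\sigma_1>1)\geq y\delta_k-Cr_k^2$, and this
is positive for a large fixed $k$.

\emph{Step 3: $\PP(s<\sigma_s<\infty)=0$ for all $s>0$.} Fix
$t_1>s+1$, let $\sigma=\sigma_s\wedge(t_1-1)$, and take $k$ with
$s_k\leq s$. For $\xi\in\RR$, put
\begin{align*}
m^K_t&=\frac1{N_K}\sum_{n<N_K}\one_{\{n\in\cP_k\}}e^{i\xi X^n_t},\\
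w^K_t&=\frac1{N_K}\sum_{n<N_K}\one_{\{n\in\cP_k\}}H_n(t)e^{i\xi X^n_{t-}} .
\end{align*}
By \eqref{ito}, $dm^K=iw^KdO+m^K_-dV$ after time $s$.

Let us show that, for fixed $t\geq s$, $w^K_t\one_{\Gamma_t}\to0$ in
$L^2$. Up to an error in $L^2$ which is small for large $l$, uniformly
in $K\geq l$, we may replace $\cP_k$ by the set of indices which are
$j$-smooth for $k<j\leq l$. The $n$th term $f_n$ of the sum then
satisfies $f_{n+N_l}=\Theta f_n$, where
$$\Theta f\equiv H_{N_l}(t)\,f\circ T^{N_l}$$
is an isometry of $L^2(\cF_t)$. By von Neumann's ergodic theorem, the
averages converge to a fixed point $u$ of $\Theta$. Since
$u=H_{jN_l}(t)\,u\circ T^{jN_l}$ for all $j$, we have $u\in\cU_t$, and
$u$ vanishes on $\Gamma_t$.

Almost every time of $(s,\sigma)$ is in $\Gamma$. So \eqref{gronwall}
shows that $m^K_\sigma-m^K_s\,\widehat\mu_{s,\sigma}(\xi)\to0$ in $L^2$.
Integrating against the Fourier transform of $\varphi_k$, we obtain
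\begin{equation}\label{explicit}
Y_{k,K}(\sigma)-\frac1{N_K\delta_k}\sum_{n<N_K}\one_{\{n\in\cP_k\}}
\int\varphi_k(X^n_s+x)\,\mu_{s,\sigma}(dx)\longrightarrow0
\end{equation}
in probability, as $K\to\infty$.

Let $\eta>0$, and choose $R$ with $\PP(|X_s|>R)\leq\eta$. By Lemma
\ref{positive}, there is $y>0$, \emph{independent of $k$}, such that on
$\{\sigma>s\}$, outside an event of probability $\eta$, the density of
$\mu_{s,\sigma}$ is at least $4y$ on $[-R-1,R+1]$. For $k$ large and
$K>k$, outside an event of probability $4\eta$, at least half of the
indices $n<N_K$ belong to $\cP_k$ and satisfy $|X^n_s|\leq R$. The
second term in \eqref{explicit} is then at least $2y$. Now
\eqref{criterion}, with $A=\{\sigma>s\}$, gives
$$\PP(\{\sigma>s\}\setminus G_\sigma)\leq5\eta+C_{t_1}r_k^2 .$$
Letting $k\to\infty$ and $\eta\to0$, we see that $G_\sigma$ holds almost
surely on $\{\sigma>s\}$. But $G_\sigma$ cannot hold when
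$\sigma=\sigma_s$. As $t_1$ is arbitrary, Step 3 is proved.

\emph{Step 4.} By Steps 2 and 3, $\PP(\sigma_s=\infty)\geq c$ for all
$s\in(0,1]$. These events decrease to $\{\sigma_0=\infty\}$ as
$s\downarrow0$. Hence $\PP(\sigma_0>0)>0$, and this probability equals
$1$ by Blumenthal's law. Thus, almost surely, $\sigma_0=\sigma_s>s$ for
some rational $s>0$, and Step 3 gives $\sigma_0=\infty$.
\end{proof}

We are now ready to prove our main result:

\begin{thm}\label{main}
Let $X$ be an admissible L\'evy process, and let $T$ be the L\'evy
transformation associated with a function $h$ as in Definition
\ref{defadm}. The following are equivalent:
\begin{enumerate}
\item $h$ changes sign at the origin, that is, $0\in Z$;
\item $\bigcap_{n\geq0}\sigma(T^nX)=\sigma([X])$, up to null sets.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Longrightarrow(2)$. Since $[X^n]=[X]$, only one inclusion needs a
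proof. Let $\xi(\cdot)$ be a step function, and let
$$m^N_t=\EE[E^0_t\mid\cF^N_t],\qquad w^N_t=\EE[E^0_{t-}H_N(t)\mid\cF^N_{t-}].$$
As $X^N$ is an $(\cF_t)$ L\'evy process, we also have
$m^N_t=\EE[E^0_t\mid X^N]$. The processes $O^N=\int H_N\,dO$ and $V$ are
additive functionals of the increments of $X^N$, and $dO=H_N\,dO^N$.
Conditioning on $X^N$ commutes with integration against $O^N$ and $V$,
as one checks on simple integrands. So \eqref{ito} gives
$$dm^N=iw^N\,dO^N+m^N_-\,dV,\qquad m^N_0=1 .$$
By \eqref{proj} and Proposition \ref{full}, $\EE|w^N_t|^2\to0$ for
almost every $t$. By \eqref{gronwall} and dominated convergence,
$m^N_t\to\cE_{0,t}$ in $L^2$. Hence the conditional expectation of
$E^0_t$ given $\bigcap_N\sigma(X^N)$ is $\cE_{0,t}$, which is a
functional of $[X]$. Since the variables $E^0_t$ are total in $L^2$,
(2) follows.

$(2)\Longrightarrow(1)$. If $h$ is constant on $(-x,x)$, then
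$X^n=\pm X$ until $X$ leaves this interval. The variable
$|X_t|\one_{\{\sup_{u\leq t}|X_u|<x\}}$ is then $\sigma(X^n)$ measurable
for all $n$, and it is not a.s.\ zero when $t$ is small. It cannot be a
functional of $[X]$, because $\mu_{0,t}$ has no atoms.
\end{proof}

In the following corollaries, $X$ is admissible and $0\in Z$.

\begin{cor}\label{mixing}
For square integrable functionals $f$ and $g$,
$$\lim_{n\to\infty}\EE[f(X)g(T^nX)]=\EE\Bigl[\EE\bigl[f(X)\mid[X]\bigr]\,\EE\bigl[g(X)\mid[X]\bigr]\Bigr],$$
and $\frac1N\sum_{n<N}f(T^nX)$ converges almost surely to
$\EE[f(X)\mid[X]]$.
\end{cor}
\begin{proof}
By reverse martingale convergence, $\EE[f(X)\mid X^n]$ tends to
$\EE[f(X)\mid[X]]$ in $L^2$, and this limit is invariant under $T$. This
gives the first assertion. The second is Birkhoff's theorem, since
invariant events are tail events.
\end{proof}

\begin{cor}[Ling \cite{ling}, for $h=\sgn$]
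The transformation $B\mapsto\int h(B)\,dB$ of the Wiener space is exact.
\end{cor}
\begin{proof}
The bracket of $B$ is deterministic.
\end{proof}

Next, we extend the characterization conjectured in \cite{dey}; the
argument which deduces it from ergodicity is taken from that paper.

\begin{cor}\label{ocone}
Suppose that $X$ is a L\'evy process with respect to some filtration.
Let $(A_t)$ be a finite continuous time change of this filtration, with
$A_0=0$ and $A_\infty=\infty$, and let $M_t=X_{A_t}$. The following are
equivalent:
\begin{enumerate}
\item $\left(\int h(M_-)\,dM,\,A\right)$ has the same law as $(M,A)$;
\item $X$ and $A$ are conditionally independent given $[X]$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $A$ is continuous and onto, $\int h(M_-)\,dM=(TX)_A$, and (1)
means that $(TX,A)$ has the same law as $(X,A)$. Let $f$ be bounded and
let $g(X)=\EE[f(A)\mid X]$. Under (1), we have
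$\EE[g(X)\mid TX]=\EE[f(A)\mid TX]=g(TX)$. As $g(X)$ and $g(TX)$ have
the same $L^2$ norm, they are equal. By Theorem \ref{main}, $g(X)$ is a
functional of $[X]$, which is (2). Conversely, under (2) we have
$g(X)=g(TX)$, so for bounded $F$,
$$\EE[f(A)F(TX)]=\EE[g(TX)F(TX)]=\EE[f(A)F(X)].\qedhere$$
\end{proof}

\begin{rem}
Condition (2) implies Ocone's property \cite{ocone}: conditionally on
its bracket, $M$ is the sum of a continuous Gaussian martingale and of
jumps with independent fair signs.
\end{rem}

\begin{rem}
The condition $\alpha>1$ is used in two essential ways. It gives
$\theta<1$, and it ensures that $X$ hits points, which is needed for the
reflection in Lemma \ref{erase}. We do not know whether \eqref{tail}
holds for the Cauchy process, or for stable processes of index less than
$1$. Nor does our method decide whether the Brownian L\'evy
transformation is Bernoulli, like the discrete one of \cite{ds}.
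\end{rem}\bigskip

We end with two examples.

\begin{ex}[Stable integrals]
Let $Y$ be a symmetric stable process of index $\alpha\in(1,2]$. Let
$M=\int K\,dY$, where $K$ is predictable and
$A_t=\int_0^t|K_u|^\alpha du$ is finite and tends to infinity. By the
theorem of Rosi\'nski and Woyczy\'nski \cite{rw} (Dubins--Schwarz if
$\alpha=2$), $M=X_A$ for a copy $X$ of $Y$. Hence, if the law of $(M,A)$
is invariant under the single transformation
$M\mapsto\int\sgn(M_-)\,dM$, then $M$ has Ocone's property.
\end{ex}

\begin{ex}[Empirical law of the iterates]
Let $X$ be a symmetric stable process of index $\alpha\in(1,2)$ and let
$h=\sgn$. By Corollary \ref{mixing}, almost surely,
$$\lim_{N\to\infty}\frac1N\sum_{n<N}e^{i\xi(T^nX)_t}=\prod_{u\leq t}\cos(\xi\Delta X_u).$$
The values at time $t$ of the iterates of a single path are thus
distributed as if the signs of all its jumps were drawn afresh.
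\end{ex}

\end{document}
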